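\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{The support of closed walks in regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
McKenzie, Rasmussen and Srivastava proved that a random closed walk of
length $k$ in a large connected regular graph of fixed degree $d$
visits $\Omega(k^{1/5})$ vertices. They asked whether the exponent can
be increased, perhaps to $1/2$. We show that it cannot be increased
for any $d\geq 3$. For $k\geq d^{6}$, the smallest possible expected
number of visited vertices is
\begin{equation*}
\Theta\left((k/d)^{1/5}\right)
\end{equation*}
with absolute constants, and we find its order for every $k\geq d$.
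The optimal exponent is $1/6$ when the degree is unrestricted, and it
is $1/2$ for vertex-transitive graphs.
\end{abstract}

\section{Preliminaries}

All graphs are finite and simple. We write $A$ for the adjacency
matrix of a graph $G$ and $\lambda_1(G)$ for its largest eigenvalue.
Fix a vertex $x$ and an even integer $k\geq 2$. A \emph{random closed
walk} is a walk $W=(w_0,\dots,w_k)$ with $w_0=w_k=x$, chosen uniformly
among the $Z_k=A^{k}(x,x)$ such walks. In a regular graph, this is the
simple random walk conditioned to be back at $x$ at time $k$. The
\emph{support} $S(W)$ is the set of vertices of $W$. The constants in
$O$, $\Omega$ and $\Theta$ are absolute unless the degree is said to
be fixed.

Closed walks are the main tool for counting eigenvalues near the top
of the spectrum. Jiang, Tidor, Yao, Zhang and Zhao \cite{JTYZZ} used
them to bound the multiplicity of the second eigenvalue in their
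solution of the problem of equiangular lines with a fixed angle; see
also \cite{BB,Zhao}. In such arguments one destroys most closed walks
by deleting few vertices, which is easier when the supports are large.
On Cayley graphs, the support was studied by Benjamini, Izkovsky and
Kesten \cite{BIK} as the range of the random walk bridge.

McKenzie, Rasmussen and Srivastava \cite{MRS} proved that in a
connected $d$-regular graph with more than $k$ vertices,
\begin{equation}\label{mrs}
\E|S(W)|=\Omega\left(\left(\frac{k}{d^{7}\log d}\right)^{1/5}\right).
\end{equation}
For large degrees, they also gave a bound of order
$\min\{d,(k/\log d)^{1/4}\}$. They knew no example with support
$o(k^{1/2})$, and they posed the following problem. For fixed $d$, is
there an $\alpha>1/5$ such that
\begin{equation}\label{question}
\E|S(W)|=\Omega(k^{\alpha})
\end{equation}
for all such graphs and all $x$? Can one take $\alpha=1/2$?

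We answer both questions in the negative for every $d\geq 3$. We also
find the correct dependence on the degree. Let
\begin{equation*}
\Phi(k,d)=
\begin{cases}
k^{2/3} & \text{if } k\leq d,\\
(kd)^{1/3} & \text{if } d\leq k\leq d^{2},\\
d & \text{if } d^{2}\leq k\leq d^{6},\\
(k/d)^{1/5} & \text{if } k\geq d^{6}.
\end{cases}
\end{equation*}
In Section 2, we improve both bounds of \cite{MRS} to
$\Omega(\Phi(k,d))$. In Section 3, we show that this is best possible
whenever $k\geq d\geq 3$. In Section 4, we prove that
\eqref{question} does hold with $\alpha=1/2$ for vertex-transitive
graphs.

Our method comes from Cioab\u{a}'s proof \cite{C} that
$\Delta-\lambda_1>\frac{1}{nD}$ for a connected irregular graph with
$n$ vertices, maximum degree $\Delta$ and diameter $D$ (see also
\cite{CGN}). If $H$ has maximum degree at most $d$ and
$\delta_u=d-\deg_H(u)$ is the \emph{deficiency} of $u$, then
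\begin{equation}\label{energy}
d\|f\|^{2}-f^{T}A_Hf=\sum_{u}\delta_uf_u^{2}+\sum_{uv\in E(H)}(f_u-f_v)^{2}.
\end{equation}
Cioab\u{a} estimates the right side by the Cauchy-Schwarz inequality
along a shortest path from the largest entry of the principal
eigenvector. He also sums the eigenvalue equations to relate
$d-\lambda_1$ to the entries at the deficient vertices. We apply these
two steps to the irregular graph induced by $S(W)$. Together they
control the first sum in \eqref{energy}, which measures how often the
walk has a chance to leave its support.

We will use one more observation found in \cite{C}. In a connected
$d$-regular graph on $n$ vertices, every ball $B(v,r)$ of integer
radius $r$ satisfies
\begin{equation}\label{ball}
|B(v,r)|\geq \min\{n,dr/3\}.
\end{equation}
Indeed, if the ball is not the whole graph, take a shortest path
$v=v_0,v_1,\dots$ leaving it. The vertices $v_i$ with $3\mid i$ and
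$i<r$ have disjoint neighbourhoods inside the ball.

\section{The support and the degree}

Throughout this section, $G$ is a connected $d$-regular graph on $n$
vertices with $d\geq 2$.

\begin{theorem}\label{lower}
There is an absolute constant $c>0$ such that for every positive
integer $s<n$ with $s\leq c\,\Phi(k,d)$,
\begin{equation*}
\PP(|S(W)|\leq s)\leq 2^{-s}.
\end{equation*}
\end{theorem}

For $u\in S\subseteq V(G)$, let $\delta_S(u)$ be the number of
neighbours of $u$ outside $S$. For a closed walk $W$ of length $\ell$,
put
$$
b(W)=\sum_{t=1}^{\ell}\delta_{S(W)}(w_t).
$$
The proof rests on two lemmas. The first will handle the walks with
small $b(W)$ and the second those with large $b(W)$.

\begin{lemma}\label{perron}
Let $S\neq V(G)$ induce a connected subgraph with adjacency matrix
$A_S$, where $2\leq |S|\leq s$. Let $M$ be the diagonal matrix with
entries $1+\delta_S(u)/d$, and let $\lambda'$ be the largest
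eigenvalue of $M^{-1/2}A_SM^{-1/2}$. Then
$$
\lambda_1(G[S])\geq \left(1+\frac{1}{10^{4}s^{4}}\right)\lambda'.
$$
\end{lemma}
\begin{proof}
Choose a positive unit vector $f$ on $S$ with $A_Sf=\lambda'Mf$, and
extend it by zero to $V(G)$. Put $a=\sum_u f_u\leq\sqrt{s}$ and
$\beta=\sum_{u\in S}\delta_S(u)f_u^{2}$. Then
\begin{equation}\label{rayleigh}
d\geq\lambda_1(G[S])\geq f^{T}Af=\lambda'(1+\beta/d),
\end{equation}
so it is enough to show that $\beta\geq d/(10^{4}s^{4})$.

By \eqref{energy} and \eqref{rayleigh},
$$
d-\lambda'\geq Q:=\sum_{uv\in E(G)}(f_u-f_v)^{2}.
$$
Let $f_v$ be the largest entry of $f$ and let $U=\{u:f_u>f_v/2\}$.
Then $f_v\geq 1/a$ and $|U|\leq 2a/f_v$. Let $v=v_0,\dots,v_r$ be a
shortest path from $v$ to the nonempty set $V(G)\setminus U$. By
\eqref{ball}, $|U|\geq d(r-1)/3$. If $|U|\geq d/3$, then
$r\leq 6|U|/d$ and
$$
Q\geq\sum_{i=0}^{r-1}(f_{v_i}-f_{v_{i+1}})^{2}\geq\frac{f_v^{2}}{4r}
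\geq\frac{df_v^{2}}{24|U|}.
$$
If $|U|<d/3$, then $v$ has at least $2d/3$ neighbours outside $U$, so
$Q\geq df_v^{2}/6$. In both cases we obtain the Nash-type inequality
\begin{equation}\label{nash}
d-\lambda'\geq\frac{df_v^{3}}{48a}\geq\frac{d}{48a^{4}}.
\end{equation}

Next, we add up the coordinates of $A_Sf=\lambda'Mf$ and use the
Cauchy-Schwarz inequality:
$$
(d-\lambda')a=\left(1+\frac{\lambda'}{d}\right)\sum_{u\in S}\delta_S(u)f_u
\leq 2\sqrt{sd\beta}.
$$
With \eqref{nash}, this gives
$\beta\geq d/(9216\,sa^{6})\geq d/(10^{4}s^{4})$.
\end{proof}

The next lemma is proved by local surgery on walks, in the spirit of
Kesten's pattern argument \cite{K}.

\begin{lemma}\label{switch}
Let $q=\min\{s,d\}$. Suppose that $k\geq 16s$, $B\geq 8sd$ and
$$
B\geq 2^{14}sq^{2}(d/q)^{8s/k}.
$$
Then $\PP(|S(W)|\leq s\text{ and }b(W)\geq B)\leq 4^{-s}$.
\end{lemma}
\begin{proof}
Let $|S(W)|\leq s$ and $b(W)\geq B$. We first shorten $W$, and then
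restore its length by adding detours that leave the support.

Call a step of $W$ \emph{new} if it ends at a vertex not visited
before. There are at most $s-1$ new steps. Consider the first
$\min\{s,\lfloor k/(4s)\rfloor\}$ disjoint blocks of $4s$ consecutive
steps. One of them contains at most $8s^{2}/k$ new steps. Inside this
block, erase closed subwalks of positive even length until none is
left. What remains of the block visits each vertex at most twice, so
it has fewer than $2s$ steps. Hence we erased $2j$ steps, where
$s<j\leq 2s$. The result is a closed walk $W'$ at $x$ of length
$k-2j$. Since $S(W')\subseteq S(W)$,
\begin{equation}\label{short}
|S(W')|\leq s\quad\text{and}\quad b(W')\geq B-4sd\geq B/2.
\end{equation}

We can rebuild $W$ from $W'$, from left to right, if we know the
block, which of its steps were kept, which erased steps were new, and
where each erased step ended. There are at most $d$ possible ends for
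a new step and at most $q$ for any other step. Thus each $W'$ of
length $k-2j$ arises from at most
\begin{equation}\label{preimages}
s\,3^{4s}q^{2j}(d/q)^{8s^{2}/k}
\end{equation}
walks $W$.

Now let $W'=(w'_0,\dots,w'_{k-2j})$ be any closed walk at $x$
satisfying \eqref{short}. A detour at time $t\geq 1$ goes from $w'_t$
to a neighbour outside $S(W')$ and straight back. We insert $j$
detours, allowing several at the same time. The number of different
walks obtained is
$$
\sum_{j_1+\dots+j_{k-2j}=j}\ \prod_{t}\delta_{S(W')}(w'_t)^{j_t}
\geq\frac{b(W')^{j}}{j!}\geq\frac{(B/2)^{j}}{j!}.
$$
Each of them is a closed walk $W''$ of length $k$ with at most $s+j$
vertices. The walk $W''$ and the subset $S(W')$ of its support
determine $W'$. Therefore the number of possible $W'$ of length
$k-2j$ is at most
$$
2^{s+j}j!\,(2/B)^{j}Z_k\leq(16s/B)^{j}Z_k.
$$
We multiply by \eqref{preimages} and sum over $j$. As
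$16sq^{2}\leq B$ and $s^{2}\leq 3^{s}$, the probability in the lemma
is at most
$$
s^{2}\,81^{s}(d/q)^{8s^{2}/k}\left(\frac{16sq^{2}}{B}\right)^{s}
\leq\left(\frac{3888}{2^{14}}\right)^{s}\leq 4^{-s}.
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
We take $c$ small enough for the estimates below. In particular,
$k\geq 16s$ because $\Phi(k,d)\leq k$.

Suppose first that $k\leq d^{6}$. Then
$\Phi(k,d)=\min\{k^{2/3},(kd)^{1/3},d\}$. Hence $s\leq d/2$, and every
walk with $|S(W)|\leq s$ has $b(W)\geq kd/2$. Since $y^{8/y}<20$ for
all $y>0$,
$$
s^{3}(d/s)^{8s/k}=s^{3}(k/s)^{8s/k}(d/k)^{8s/k}
\leq 20s^{3}\max\{1,d/k\}\leq 20c^{3}kd.
$$
So Lemma \ref{switch} applies with $B=kd/2$ and settles this case.

Now let $k>d^{6}$, so that $k\geq c^{-5}s^{5}d$. Lemma \ref{switch}
applies with $B=2^{14}sd^{2}$. It remains to count the walks with
$|S(W)|\leq s$ and $b(W)<B$.

Fix a possible support $S$ of size at most $s$, and use the notation
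of Lemma \ref{perron}. Give each closed walk at $x$ of length $k$
inside $S$ the weight $\prod_{t=1}^{k}(1+\delta_S(w_t)/d)^{-1}$. The
total weight is a diagonal entry of $(M^{-1/2}A_SM^{-1/2})^{k}$, so it
is at most $(\lambda')^{k}$. A walk with support $S$ and $b(W)<B$ has
weight at least $e^{-B/d}$. By Lemma \ref{perron}, the number of such
walks is at most
$$
\exp\left(\frac{B}{d}-\frac{k}{2\cdot 10^{4}s^{4}}\right)\lambda_1(G[S])^{k}.
$$
As $k$ is even, $\lambda_1(G[S])^{k}\leq\operatorname{tr}A_S^{k}\leq
sA^{k}(v,v)$ for some $v\in S$. If $\ell<s$ is the distance from $x$
to $v$, then $A^{k}(v,v)\leq Z_{k+2\ell}\leq d^{2\ell}Z_k$. The last
inequality holds because $Z_{2i}=\|A^{i}e_x\|^{2}$, where $e_x$ is the
indicator vector of $x$.

Each possible $S$ is the vertex set of a walk of length $2s$ from $x$,
as one sees by traversing a spanning tree. So there are at most
$d^{2s}$ choices of $S$, and
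$$
\PP(|S(W)|\leq s\text{ and }b(W)<B)\leq
sd^{4s}\exp\left(2^{14}sd-\frac{sd}{2\cdot 10^{4}c^{5}}\right)\leq 4^{-s}.
$$
The theorem follows since $2\cdot 4^{-s}\leq 2^{-s}$.
\end{proof}

Taking $s=\min\{n-1,\lfloor c\,\Phi(k,d)\rfloor\}$ gives the next
bound, which is trivial if $s=0$.

\begin{corollary}\label{mean}
For every vertex $x$ of $G$, we have
$\E|S(W)|=\Omega(\min\{n,\Phi(k,d)\})$.
\end{corollary}

\section{Attaching trees to an irregular graph}

We now construct graphs which match Corollary \ref{mean}.

\begin{theorem}\label{upper}
Let $k\geq d\geq 3$ with $k$ even. There are arbitrarily large
connected $d$-regular graphs with a vertex $x$ for which
$$
\E|S(W)|=O(\Phi(k,d)).
$$
\end{theorem}

We start from an irregular graph $H$ and fill its deficiencies with
deep trees. If $\lambda_1(H)$ is sufficiently far above the spectral
radius of the trees, then a closed walk seldom leaves $H$. The next
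lemma makes this precise. Put $\tau=1.02$.

\begin{lemma}\label{trees}
Let $H$ be a connected graph on $h$ vertices with maximum degree at
most $d$, whose deficiencies $\delta_u$ are not all zero. Let
$\lambda=\lambda_1(H)$, and let $\varepsilon>0$ satisfy
\begin{equation}\label{eps}
\tau^{2}/\varepsilon+\varepsilon(d-1)\leq\lambda.
\end{equation}
Let $\lambda_\varepsilon$ be the largest eigenvalue of
$A_H+\varepsilon\operatorname{diag}(\delta_u)$. Then there are
arbitrarily large connected $d$-regular graphs with a vertex $x$ for
which
$$
\E|S(W)|=O\left(h+k\,\frac{\lambda_\varepsilon-\lambda}{\lambda}\right).
$$
\end{lemma}
\begin{proof}
Give each $u\in V(H)$ exactly $\delta_u$ new children, give each of
these $d-1$ children, and continue to any depth greater than $k$. Call
this graph $\Gamma$. Take $d$ copies of $\Gamma$, and for each vertex
of the last level, join its $d$ copies by a clique. The resulting
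graph is connected and $d$-regular.

Since $\operatorname{tr}A_H^{k}\geq\lambda^{k}$, we can choose $x$ in
the first copy of $H$ with $Z_k\geq\lambda^{k}/h$. All closed walks of
length $k$ at $x$ stay in the first copy of $\Gamma$.

Let $A_\tau$ be the adjacency matrix of $\Gamma$ with weight $\tau$ on
the edges outside $H$. For such an edge, with parent $u$ and child
$v$, and for any vector $f$,
$$
2\tau f_uf_v\leq\varepsilon f_u^{2}+\frac{\tau^{2}}{\varepsilon}f_v^{2}.
$$
Summing over these edges and using \eqref{eps}, we get
$$
f^{T}A_\tau f\leq\lambda_\varepsilon\sum_{u\in V(H)}f_u^{2}
+\lambda\sum_{v\notin V(H)}f_v^{2}\leq\lambda_\varepsilon\|f\|^{2}.
$$
Let $X$ be the number of steps of $W$ along edges outside $H$. By
Jensen's inequality,
$$
\tau^{\E X}\leq\E\,\tau^{X}=\frac{A_\tau^{k}(x,x)}{Z_k}
\leq h\left(\frac{\lambda_\varepsilon}{\lambda}\right)^{k}.
$$
We finish by taking logarithms and noting that $|S(W)|\leq h+X$.
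\end{proof}

We need a graph $H$ for which both steps in the proof of Lemma
\ref{perron} are tight up to constants. A long chain does this for the
path estimate. Many deficient vertices with equal eigenvector entries
do it for the second step. A path with trees at its ends was already
used in \cite{MRS} to show that such entries can be small, and our $H$
is a relative of that example.

\begin{proof}[Proof of Theorem \ref{upper}]
Let $m\geq 4$ be a power of $2$. Take a complete binary tree with $m$
leaves and attach a path with $m$ further nodes to its root. Replace
each leaf of the binary tree by a double star, that is, two adjacent
centres with $d-1$ pendant vertices each. Replace every other node by
$K_{d,d}$. Each of these $3m-1$ pieces is bipartite with $2d$
vertices, and we call its two sides left and right.

In each piece, reserve disjoint edges, one for each incident edge of
the tree. In a double star, reserve the central edge. For each edge of
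the tree, delete its two reserved edges, join their left ends, and
join their right ends. Call the resulting graph $H$.

The graph $H$ is connected, because $K_{d,d}$ stays connected when a
matching is removed and $d\geq 3$. It has $h\leq 6md$ vertices. Only
the pendant vertices are deficient, and
$\sum_u\delta_u=2m(d-1)^{2}$. The automorphisms of $H$ are transitive
on the pendant vertices. Indeed, we may lift any automorphism of the
binary tree, exchange left and right in all pieces at once, and
permute the pendant vertices at any centre.

Apply \eqref{energy} to the vector which equals $i$ on the $i$-th
piece of the attached path, counted from the root, and zero elsewhere.
We obtain
\begin{equation}\label{gap}
d-\lambda\leq\frac{2m}{2d\sum_{i=1}^{m}i^{2}}\leq\frac{3}{dm^{2}}\leq\frac{1}{16}.
\end{equation}
Let $\varepsilon=2/d$. Then \eqref{eps} holds, since
$\tau^{2}d/2+2-2/d\leq d-1/16$ for $d\geq 3$.

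Let $f$ be the positive unit eigenvector for $\lambda_\varepsilon$.
Summing its eigenvalue equations and using
$\lambda_\varepsilon\geq\lambda$ and \eqref{gap}, we find that
$$
(1-\varepsilon)\sum_u\delta_uf_u=(d-\lambda_\varepsilon)\sum_uf_u
\leq\frac{3\sqrt{6md}}{dm^{2}}.
$$
By symmetry, $f$ is constant on the deficient vertices. As
$1-\varepsilon\geq 1/3$, it follows that
$$
\lambda_\varepsilon-\lambda\leq\varepsilon\sum_u\delta_uf_u^{2}
=\frac{2}{d}\cdot\frac{\left(\sum_u\delta_uf_u\right)^{2}}{2m(d-1)^{2}}
=O\left(\frac{1}{d^{4}m^{4}}\right).
$$
Lemma \ref{trees} now gives graphs with
$$
\E|S(W)|=O\left(md+\frac{k}{d^{5}m^{4}}\right).
$$
Let $m$ be the smallest power of $2$ which is at least
$\max\{4,(k/d^{6})^{1/5}\}$. The bound becomes
$O(\max\{d,(k/d)^{1/5}\})$, which proves the theorem for
$k\geq d^{2}$.

Finally, let $d\leq k<d^{2}$ and put $r=\lceil 3(kd)^{1/3}\rceil$. If
$r\geq d$, then the bound $O(d)$ just proved is enough. Otherwise,
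take $H=K_{r+1}$ and $\varepsilon=3/r$. Then $\lambda=r$, and
\eqref{eps} holds because $r^{2}\geq 9d$. Also
$\lambda_\varepsilon-\lambda\leq 3d/r$. Lemma \ref{trees} gives
$\E|S(W)|=O(r+kd/r^{2})=O((kd)^{1/3})$.
\end{proof}

Let $\sigma(k,d)$ be the infimum of $\E|S(W)|$ over all connected
$d$-regular graphs with more than $k$ vertices and all starting
vertices. We always have $\Phi(k,d)\geq k^{1/6}$, and the two sides
have the same order when $d=\Theta(k^{1/6})$. Corollary \ref{mean} and
Theorem \ref{upper} therefore give the answer to the problem of
\cite{MRS}.

\begin{corollary}
For $k\geq d\geq 3$ with $k$ even,
$$
\sigma(k,d)=\Theta(\Phi(k,d)).
$$
In particular, \eqref{question} fails for every fixed $d\geq 3$ and
every $\alpha>1/5$. Moreover,
$\inf_{d\geq 2}\sigma(k,d)=\Theta(k^{1/6})$.
\end{corollary}

\section{Closed walks in vertex-transitive graphs}

The graphs of Section 3 hold the walk near one special place. Here we
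show that this cannot happen when all vertices look alike. A graph is
\emph{walk-regular} \cite{GM} if, for each $i$, the number
$Z_i=A^{i}(v,v)$ does not depend on $v$. Vertex-transitive graphs are
walk-regular, and walk-regular graphs are regular.

\begin{theorem}\label{transitive}
If $G$ is a connected walk-regular graph on $n\geq 3$ vertices, then
$$
\E|S(W)|=\Omega(\min\{n,\sqrt{k}\}).
$$
\end{theorem}
\begin{proof}
Let $d$ be the degree. If $k\leq d^{2}$, then
$\Phi(k,d)\geq\sqrt{k}$ and Corollary \ref{mean} applies. So we may
assume that $k>d^{2}$, and also that $k\geq 1000$.

Put $T=2\lfloor k/4\rfloor$, $\rho=(Z_T/Z_{T-2})^{1/2}\leq d$ and
$u_i=Z_i\rho^{-i}$. The sequence $Z_{2i}=\|A^{i}e_x\|^{2}$ is
log-convex by the Cauchy-Schwarz inequality. Hence
\begin{equation}\label{monotone}
u_0\geq u_2\geq\dots\geq u_T\quad\text{and}\quad u_T\leq u_{T+2}\leq\dots\leq u_k.
\end{equation}
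The same inequality and walk-regularity give, for every vertex $y$,
\begin{equation}\label{offdiag}
\rho^{-i}A^{i}(x,y)\leq
\begin{cases}
u_i & \text{if $i$ is even},\\
\sqrt{u_{i-1}u_{i+1}} & \text{if $i$ is odd}.
\end{cases}
\end{equation}

Let $t$ be the largest odd integer with $122t\leq T$, so that
$T\leq 366t$. Define
$$
g=u_0+u_2+\dots+u_{t-1}\quad\text{and}\quad
R_\ell(y)=\sum_{i=0}^{\ell}\rho^{-i}A^{i}(x,y).
$$
If $L\geq 2$ and $\ell\leq\min\{Lt,T\}$, then \eqref{monotone} and
\eqref{offdiag} imply that
\begin{equation}\label{linear}
\sum_{i\leq\ell,\ i\text{ even}}u_i\leq Lg\quad\text{and}\quad R_\ell(y)\leq 2Lg.
\end{equation}

We first reduce the theorem to an upper bound on $g$. By
walk-regularity,
$$
\PP(w_j=w_{j+i})=p_i:=\frac{u_iu_{k-i}}{u_k}.
$$
For even $i$, \eqref{monotone} gives $p_i\leq u_{\min\{i,k-i\}}$. For
odd $i$, \eqref{offdiag} gives $p_i\leq\sqrt{p_{i-1}p_{i+1}}$. Thus
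$\sum_{i=0}^{k}p_i=O(g)$ by \eqref{linear}. Let $N$ be the number of
pairs $(i,j)\in\{1,\dots,k\}^{2}$ with $w_i=w_j$. Then $\E N=O(kg)$
and $|S(W)|\geq k^{2}/N$. By Jensen's inequality,
$\E|S(W)|=\Omega(k/g)$. It is therefore enough to prove that
\begin{equation}\label{goal}
g=O(\sqrt{k}+k/n).
\end{equation}
Since $\rho\leq d<\sqrt{k}$, we may assume that $g\geq 4\rho$.

We claim that
\begin{equation}\label{claim}
R_{61t}(y)\geq g/4\quad\text{whenever $y$ is at distance at most $g/(4\rho)$ from $x$.}
\end{equation}
As in Lemma \ref{perron}, we estimate one edge at a time and then
follow a shortest path.

Let $vw$ be an edge. Let $F(z)$ be the generating function, by length,
of the walks from $v$ which meet $w$ only at their last vertex. Let
$Z(z)=\sum_iZ_iz^{i}$. As formal power series,
$\sum_iA^{i}(v,w)z^{i}=F(z)Z(z)$. Hence $F$ does not change when $v$
and $w$ are exchanged.

Take a closed walk at $v$ followed by the step $vw$. Cut it at the
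first visit to $w$, the next visit to $v$, the next visit to $w$, and
so on. The last cut falls at the end of the walk. Thus, coefficient by
coefficient,
$$
zZ(z)\leq F(z)+F(z)^{3}+F(z)^{5}+\cdots.
$$
Let $a$ be the sum of the terms of $F$ of degree at most $t$,
evaluated at $z_0=e^{-1/t}/\rho$. Comparing terms of degree at most
$t$, we get $a+a^{3}+a^{5}+\dots\geq g/(e\rho)$. If $a<1$, the left
side is at most $1/(2(1-a))$. So in all cases
\begin{equation}\label{edge}
a\geq 1-2\rho/g.
\end{equation}

Let $x=v_0,\dots,v_r=y$ be a path with $r\leq g/(4\rho)$. Let $F_j$
and $a_j$ belong to the edge $v_{j-1}v_j$. By \eqref{edge},
$a_1\cdots a_j\geq 1/2$ for all $j\leq r$. Take independent random
variables $\xi_1,\dots,\xi_r$ with
$$
\PP(\xi_j=i)=\frac{z_0^{i}\,[z^{i}]F_j(z)}{a_j}\qquad(1\leq i\leq t),
$$
and put $Y_j=\xi_1+\dots+\xi_j$. Concatenate walks counted by
$F_1,\dots,F_j$ and then a closed walk at $v_j$ of length at most $t$.
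The parts can be recovered from the whole walk by cutting at
successive first visits. Therefore, for every $\ell$,
\begin{equation}\label{concat}
R_{\ell+t}(v_j)\geq\frac{g}{2}\sum_{i\leq\ell}e^{i/t}\,\PP(Y_j=i).
\end{equation}

Suppose that $\E Y_r>30t$. Then $30t\leq\E Y_j\leq 31t$ for some $j$,
and the variance of $Y_j$ is at most $t\,\E Y_j\leq 31t^{2}$. By
Chebyshev's inequality, $21t\leq Y_j\leq 40t$ with probability at
least $1/2$. Now \eqref{concat} gives $R_{41t}(v_j)\geq e^{21}g/4$,
which contradicts \eqref{linear}. Hence $\E Y_r\leq 30t$, and so
$\PP(Y_r\leq 60t)\geq 1/2$. Taking $\ell=60t$ in \eqref{concat} proves
\eqref{claim}.

By \eqref{ball}, at least $\min\{n,g/24\}$ vertices $y$ are covered by
\eqref{claim}, because $\lfloor g/(4\rho)\rfloor\geq g/(8d)$. Using
\eqref{linear} once more, we get
$$
\min\left\{n,\frac{g}{24}\right\}\frac{g^{2}}{16}\leq\sum_yR_{61t}(y)^{2}
=\sum_{i,j=0}^{61t}u_{i+j}\leq 62t\,R_{122t}(x)=O(kg).
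$$
This implies \eqref{goal} and completes the proof.
\end{proof}

Long cycles have $\E|S(W)|=\Theta(\sqrt{k})$, so the exponent in
Theorem \ref{transitive} is optimal.

\section{Final Remarks}

The proofs of Theorems \ref{lower} and \ref{transitive} remain valid
for infinite connected graphs of finite degree, with $n=\infty$. In
particular, on every infinite Cayley graph of a finitely generated
group, the random walk bridge of even length $k$ has expected range
$\Omega(\sqrt{k})$. The constant depends neither on the group nor on
the generators.

The bound \eqref{mrs} is proved in \cite{MRS} for the conditioned
simple random walk on any connected graph of maximum degree $d$.
Theorem \ref{upper} shows that its exponent $1/5$ is optimal in that
setting too. One motivation for \eqref{question} was that a larger
exponent would improve the eigenvalue estimates of \cite{MRS}. Our
examples show that such an improvement cannot come from a better
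exponent valid for all regular graphs and all starting vertices.

We have not determined the order of $\sigma(k,d)$ for $k<d$. In that
range, Corollary \ref{mean} gives the lower bound $\Omega(k^{2/3})$.
The cliques used in Section 3 suggest that the true order is
$\min\{k,(kd)^{1/3}\}$. It would also be interesting to know whether
$\sigma(k,d)/k^{1/5}$ converges when $d\geq 3$ is fixed.

\end{document}
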